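# One cobordism from the Bauer–Furuta map to the families Seiberg–Witten invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraglia and Konno expressed the families Seiberg–Witten invariants by a cohomological formula in terms of the families Bauer–Furuta map. We give a short proof of their theorem in its full generality. We write down one finite-dimensional cobordism and one map on it. At one end this map is the Bauer–Furuta map, and at the other it cuts out the Seiberg–Witten moduli space. No auxiliary perturbation is made. The tools are the inverse function theorem and the Thom class.

## 1. Introduction

The main theorem of Baraglia and Konno [BK, Theorem 1.1] recovers the families Seiberg–Witten invariants from a finite-dimensional approximation $f$ of the monopole map:

$$SW_m=(\pi_Y)_*\big(x^m\smile f^*\phi_*(1)\big).\tag{1}$$

Its general form is the combination of their Theorems 2.24 and 3.6. It holds with twisted integer coefficients, and allows $b_1>0$, non-orientable $H^+$, and abstract monopole maps. The difficulty is that the moduli space does not lie in the finite-dimensional bundle on which $f$ is defined.

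### Previous results

- Bauer and Furuta [BF] recovered the numerical invariant of a single manifold with $b^+>b_1+1$.
- Okonek and Teleman [OT] treated maps of Hilbert bundles. They identified the Poincaré dual of the Hurewicz image of their own cohomotopy invariant with the virtual fundamental class of the moduli space. This route requires the theory of virtual classes of Fredholm sections, for which see Brussee [Br].
- Baraglia and Konno, building on an argument of Furuta, solve the infinite-dimensional part of the equation globally by a contraction mapping. They join the reduced map to $f$ by two homotopies, extend these over sphere bundles, and apply equivariant transversality. This takes eleven lemmas [BK, §2.4], followed by a duality argument [BK, §3.2]. This reduction is still the one used in recent work such as [Ba].
- Maegawa [Ma] constructs the Bauer–Furuta map using the six-functor formalism and compares it with finite-dimensional approximations, mainly in the non-equivariant setting.

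### What is new

The contribution is the proof. Write the monopole map as $F=l+c$, let $\eta$ be the perturbation defining the moduli space, and let $Q$ project onto the modes discarded by the approximation. We consider

$$Q\big(lv+t\,c(v)-t\eta\big)=0,\qquad 0\le t\le1.$$

The solutions in a ball form a manifold, locally diffeomorphic to $[0,1]$ times the domain of $f$. The Bauer–Furuta map $f=\rho\circ F$, including its retraction $\rho$, extends over this manifold as $\rho(F(v)-tQ\eta)$. Formula (1) is then Stokes' theorem for the pulled-back Thom class.

The proof needs no global solution operator, Sard–Smale theorem, equivariant transversality, virtual class theory, or further homotopy of $f$. It uses no lemma of [BK]. Sections 3 and 4 prove the whole Baraglia–Konno theorem. Section 5 is a supplement which removes their assumptions that $c$ is quadratic and that the approximation is sufficiently fine.

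Several ingredients are old. The displayed equation is one component of the Leray–Schauder homotopy used in [BF, Lemma 2.3]. Its slice at $t=1$ is the equation solved in [BK, Lemma 2.28]. Using a localised Euler class in place of a perturbation is an idea of Pidstrigach and Tyurin, developed in [Br]. The simplification comes from using the same finite-dimensional bundle to approximate $F$, to cut out the cobordism, and to orient it.

## 2. Definitions and statement

### Monopole maps

Let $B$ be a closed smooth manifold. Let $\mathbb V=\mathbb V_{\mathbb C}\oplus\mathbb V_{\mathbb R}$ and $\mathbb W=\mathbb W_{\mathbb C}\oplus\mathbb W_{\mathbb R}$ be smooth separable Hilbert bundles over $B$, all four summands having infinite rank. The circle acts by scalars on the complex summands and trivially on the real ones.

Let $F=l+c:\mathbb V\to\mathbb W$, where $l$ and $c$ are smooth, equivariant and fibre-preserving. Assume:

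- **(A1)** $l$ is fibrewise linear and Fredholm, and is injective on $\mathbb V_{\mathbb R}$.
- **(A2)** $c$ takes bounded sets to relatively compact sets, and vanishes on $\mathbb V_{\mathbb R}$.
- **(A3)** Preimages under $F$ of bounded sets are bounded.

Let $H^+$ be the orthogonal complement of $l(\mathbb V_{\mathbb R})$ in $\mathbb W_{\mathbb R}$. A *perturbation* is a smooth section $\eta$ of $\mathbb W_{\mathbb R}$ whose $H^+$-component is nowhere zero. Its *chamber* is the homotopy class of that nowhere-zero component. It is *regular* if $F$ is transverse to $\eta(B)$. Assume also:

- **(A4)** Every chamber contains arbitrarily small regular perturbations.

These conditions are contained in (M1)–(M6) of [BK]. They are the standard facts used to define the two sides of (1) for the Seiberg–Witten map

$$F(\psi,a)=\big(D_{A+ia}\psi,\ d^+a+i\sigma(\psi),\ d^*a\big)$$

of a spin$^c$ family. When $b_1>0$, the family is equipped with a section, $B$ is the total space of its Jacobian torus bundle, and $a$ is orthogonal to the harmonic forms [BK, Examples 2.1 and 2.4].

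### The Seiberg–Witten side

Write $o(\cdot)$ for orientation local systems, and put $\mathcal O=o(H^+)$. For regular $\eta$, put $\widetilde{\mathcal M}=F^{-1}(\eta(B))$ and $\mathcal M=\widetilde{\mathcal M}/S^1$. The action is free and $\mathcal M$ is a closed manifold; Section 4 reproves this.

We recall its usual orientation. If $A:\mathbb V_b\to\mathbb W_b$ is Fredholm and $L$ is a finite-dimensional subspace with $L+\operatorname{im}A=\mathbb W_b$, then

$$\det A=\det(A^{-1}L)\otimes\det L^*.\tag{2}$$

These identifications define the determinant line bundle.

At $v\in\widetilde{\mathcal M}$ over $b$, let $D:T_v\mathbb V\to\mathbb W_b$ be the derivative of $F-\eta$. Its vertical part is $A=l+dc_v$, where $dc_v$ always denotes the fibrewise derivative. The isomorphisms

$$T_v\widetilde{\mathcal M}\oplus L\cong D^{-1}L\cong T_bB\oplus A^{-1}L\tag{3}$$

give $\det T_v\widetilde{\mathcal M}=\det T_bB\otimes\det A$. One transports orientations from $\det A$ to $\det l$ along the path $l+t\,dc_v$. Complex orientations identify $o(\det l)$ with $\mathcal O$. Dividing by the circle direction gives $o(\mathcal M)=\pi_{\mathcal M}^*(o(B)\otimes\mathcal O)$.

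Let $x\in H^2_{S^1}(\mathrm{pt};\mathbb Z)$ be the standard generator. On the quotient of a free $S^1$-space it is the first Chern class of the associated line bundle. Define

$$SW_m(F,\eta)=(\pi_{\mathcal M})_*(x^m)\in H^{2m+1-\operatorname{ind}_{\mathbb R}l}(B;\mathcal O).$$

Push-forwards in cohomology are defined by Poincaré–Lefschetz duality. We use the same sign conventions throughout: the circle direction comes first, base precedes fibre, and a zero set precedes its normal bundle. Cap products are normalised accordingly.

### The Bauer–Furuta side

Fix $R>0$ such that

$$|F(v)|\le1\ \Longrightarrow\ |v|<R.\tag{4}$$

Fix an invariant finite-rank subbundle $W_0\supset H^+$ with $W_0+\operatorname{im}l=\mathbb W$. For an invariant finite-rank subbundle $W\supset W_0$, let $p$ and $Q=1-p$ be the orthogonal projections onto $W$ and $W^\perp$. Put $V=l^{-1}(W)$. As in [BK], $W$ has *class $\varepsilon$* if

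$$|Qc(v)|<\varepsilon\quad\text{whenever }|v|\le4R.\tag{5}$$

Such bundles exist for every $\varepsilon>0$. In fact, any invariant finite-rank subbundle can be enlarged to come within $\varepsilon$ of every point of a given compact set. To do so, trivialise the real and complex parts of its orthogonal complement by Kuiper's theorem, and adjoin the invariant span of a finite $\varepsilon$-net.

Let $S_{\mathbb W}=\mathbb W\cup\infty$ be the fibrewise one-point completion. Identify it with the unit sphere bundle of $\mathbb R\oplus\mathbb W$ by $w\mapsto(|w|^2-1,2w)/(|w|^2+1)$. The Bauer–Furuta retraction $\rho$ onto $S_W$ deletes the $W^\perp$-coordinate and normalises. It is defined away from the unit sphere of $W^\perp$. For $|Qw|<1$ it is the smooth map

$$\rho(w)=\lambda(w)\,pw,\qquad \lambda(w)=\frac{2}{1-|w|^2+\sqrt{(1-|w|^2)^2+4|pw|^2}}\ \ge 1.\tag{6}$$

The inequality holds because $|pw|\le|w|$. The map $\rho$ is the identity on $W$. It preserves the sign of the first coordinate, so $|w|>1$ implies $|\rho(w)|>1$, where $|\infty|=\infty$.

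If $\varepsilon<1$, then $F(V)$ misses the unit sphere of $W^\perp$, by (4) and (5). The *finite-dimensional approximation* is

$$f=\rho\circ F:S_V\to S_W.$$

Put $U=V_{\mathbb R}$ and identify it with $l(U)$. Then $W_{\mathbb R}=H^+\oplus U$, and $f|_{S_U}$ is the inclusion. By (2), $o(V)\otimes o(W)=\mathcal O$. Our $V$ and $W$ are called $V\oplus U$ and $V'\oplus U'$ in [BK, Theorem 1.1].

Let $\phi$ be a section of $W_{\mathbb R}\setminus U$. The class $\phi_*(1)\in H^*_{S^1}(S_W,S_U;o(W))$ is the equivariant Thom class supported along $\phi(B)$. Equivalently, it is the pullback of the Thom class $\tau_W$ under

$$(S_W,S_U)\to(S_W,S_W\setminus0),\qquad w\mapsto w-\phi.$$

It therefore depends only on the chamber of $\phi$.

Finally, remove from $S_V$ an invariant open tubular neighbourhood of $S_U$, which may be taken as thin as we like. Let $Y$ be the quotient of the remainder by $S^1$, with projection $\pi_Y:Y\to B$. Excision gives $H^*_{S^1}(S_V,S_U)=H^*(Y,\partial Y)$.

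**Theorem.** *Assume (A1)–(A4), and let $W$ have class $\varepsilon<1$. Let $\eta$ be a regular perturbation and let $\phi$ be a section of $W_{\mathbb R}\setminus U$ in the same chamber. Then, for every $m\ge0$,*

$$SW_m(F,\eta)=(\pi_Y)_*\big(x^m\smile f^*\phi_*(1)\big)\quad\text{in }H^*(B;\mathcal O).$$

## 3. Counting zeros with the Thom class

This section is standard finite-dimensional topology.

Let $T$ be a manifold with a free $S^1$-action, an invariant map $\pi:T\to B$, and an identification $o(T)=\pi^*(o(B)\otimes o(V))$. Let $g:T\to W$ be a continuous equivariant map over $B$ with compact zero set. It descends to a section $s$ of $E=\pi^*W/S^1$ over $N=T/S^1$. Put

$$C=s^{-1}(0),\qquad e=s^*\tau_E\in H^*(N,N\setminus C;o(E)).$$

When $T$ has no boundary, let $[N]_C\in H_{\dim N}(N,N\setminus C;o(N))$ be the fundamental class along $C$. Define

$$I_m(T,g)=\mathrm{PD}\ \pi_*\big((x^m\smile e)\frown[N]_C\big)\in H^*(B;\mathcal O).$$

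By excision, this is unchanged when $T$ is replaced by an invariant open neighbourhood of the zero set.

**Lemma.**

(a) *If $g$ is smooth and transverse to zero, then $I_m(T,g)=(\pi|_C)_*(x^m)$.*

(b) *If $T$ has oriented boundary $T_1\sqcup(-T_0)$, then $I_m(T_0,g)=I_m(T_1,g)$.*

(c) *Let $f:(S_V,S_U)\to(S_W,S_U)$ be any equivariant map over $B$. If $T\subset V\setminus U$ is an invariant open set containing $f^{-1}(\phi(B))$, on which $f$ is finite, then*
$$I_m(T,f-\phi)=(\pi_Y)_*\big(x^m\smile f^*\phi_*(1)\big).$$

*Proof.* (a) The derivative of $s$ identifies the normal bundle of $C$ with $E|_C$, and $e$ is its Thom class. Hence $e\frown[N]_C$ is the image of $[C]$.

(b) The class $[\partial N]_{C\cap\partial N}$ is the boundary of the fundamental class in $H_{\dim N}(N,\partial N\cup(N\setminus C))$. It therefore maps to zero in $H_{\dim N-1}(N,N\setminus C)$. Cap with $x^m\smile e$ and apply $\pi_*$.

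(c) We have $f^*\phi_*(1)=(f-\phi)^*\tau_W$. This pullback is already defined relative to the complement of $f^{-1}(\phi(B))$. Excision and passage to the free quotient identify it with $e$. Choose the tubular neighbourhood so thin that $C\subset\operatorname{int}Y$. Then $f^*\phi_*(1)$ is the image of $e$ under

$$H^*(N,N\setminus C)\cong H^*(Y,Y\setminus C)\to H^*(Y,\partial Y),$$

and $[Y,\partial Y]$ restricts to $[N]_C$. Naturality of the cap product gives the formula. ∎

Parts (a) and (c) already give [BK, Theorem 3.6], the version of (1) for the zero set of a transverse finite-dimensional map.

## 4. Proof of the Baraglia–Konno theorem

Let $Q_0$ be the orthogonal projection onto $W_0^\perp$. The map $Q_0l:(l^{-1}W_0)^\perp\to W_0^\perp$ is an equivariant bundle isomorphism. Call its inverse $S$, and put $K=\sup_B\|S\|$. Neither depends on $W$.

In this section we assume, as [BK] do, that $c$ is quadratic and $\varepsilon$ is small:

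$$c(v)=q(v,v)\ \text{ with $q$ real bilinear},\qquad \varepsilon<3R/K.\tag{7}$$

This covers their range of $\varepsilon$, since they require $\varepsilon<R/(6K)$ among other bounds.

Until Step 5 we assume $|\eta|\le1-\varepsilon$. Since $\phi_*(1)$ depends only on the chamber, we may take $\phi=p\eta$.

We have $Q=QQ_0$, so $QlS=1$ on $W^\perp$. Therefore

$$\mathbb V=V\oplus S(W^\perp),\qquad\text{with projection }\ \Pi=1-SQl:\mathbb V\to V.$$

Define

$$\overline T=\{(t,v)\in[0,1]\times\mathbb V:\ |v|\le R,\ \ Q(lv+tc(v)-t\eta)=0\}.$$

Let $T\subset\overline T$ be the open subset where $|v|<R$ and $v\notin\mathbb V_{\mathbb R}$. The circle acts freely on $T$. On $\overline T$ we have

$$Q\big(F(v)-tQ\eta\big)=(1-t)Qc(v),\tag{8}$$

which has norm less than $\varepsilon$. By (6), we may therefore define an equivariant map

$$g:\overline T\to W,\qquad g(t,v)=\rho\big(F(v)-tQ\eta\big)-p\eta.$$

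### Step 1. $T$ is a cobordism

Since $c$ is quadratic, $dc_v(u)=\frac12\big(c(v+u)-c(v-u)\big)$. Taking $|v|<R$ and $|u|=3R$, and using (5), gives

$$\|Q\,dc_v\|\le\frac{\varepsilon}{3R}<\frac1K.\tag{9}$$

Consider the map

$$\Psi(t,v)=\big(t,\ \Pi v,\ Q(lv+tc(v)-t\eta)\big)\in\mathbb R\times(V\oplus W^\perp).$$

It covers the identity of $\mathbb R\times B$. In the splitting $\mathbb V=V\oplus S(W^\perp)$, its vertical derivative is

$$\big(\Pi,\ Q(l+t\,dc_v)\big)=\begin{pmatrix}1&0\\ tQ\,dc_v&1+tQ\,dc_vS\end{pmatrix}.\tag{10}$$

By (9), this is invertible for all $t\in[0,1]$ and $|v|<R$. So $\Psi$ is a local diffeomorphism at these points.

It follows that $T$ is a finite-dimensional manifold whose boundary consists of its slices $T_0$ and $T_1$. Moreover, $(t,v)\mapsto(t,\Pi v)$ is a local diffeomorphism $T\to[0,1]\times V$. We use it to identify $o(T)$ with $\pi^*(o(B)\otimes o(V))$.

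### Step 2. The zero set of $g$ is compact and lies in $T$

On $\overline T$,

$$v=\Pi v+tSQ(\eta-c(v)).$$

The first term is bounded in the finite-rank bundle $V$. The second lies in a compact set by (A2). Thus the closed set $\overline T$ is compact, and so is $Z=g^{-1}(0)$.

At a point of $Z$, equations (6) and (8) give, for some $\lambda\ge1$,

$$F(v)=\lambda^{-1}p\eta+tQ\eta+(1-t)Qc(v).$$

The right side has norm at most $|\eta|+\varepsilon\le1$, so $|v|<R$ by (4). Its $H^+$-component is $\lambda^{-1}$ times that of $\eta$, and is thus nonzero. Since $F(\mathbb V_{\mathbb R})=l(\mathbb V_{\mathbb R})$ is orthogonal to $H^+$, we have $v\notin\mathbb V_{\mathbb R}$. Hence $Z\subset T$.

Part (b) of the Lemma now gives

$$I_m(T_0,g)=I_m(T_1,g).\tag{11}$$

### Step 3. The end $t=0$

Here $T_0=\{v\in V\setminus U:|v|<R\}$ and $g=f-\phi$. If $|v|\ge R$, then $|F(v)|>1$, so $|f(v)|>1>|\phi|$. Thus $T_0$ contains all of $f^{-1}(\phi(B))$. By part (c) of the Lemma,

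$$I_m(T_0,g)=(\pi_Y)_*\big(x^m\smile f^*\phi_*(1)\big).$$

### Step 4. The end $t=1$

Here (8) says that $F(v)-Q\eta$ lies in $W$, where $\rho$ is the identity. Hence $g=F-\eta$. Every solution of $F(v)=\eta$ gives a point $(1,v)\in\overline T$ by (4). So, by Step 2, the zero set of $g|_{T_1}$ is exactly $\widetilde{\mathcal M}$.

At a solution $v$ over $b$, the derivative $D$ of $F-\eta$ is surjective, because $\eta$ is regular. The tangent space of $T_1$ is $D^{-1}W_b$, which $D$ maps onto $W_b$. Thus $g|_{T_1}$ is transverse to zero.

To compare orientations, put $A_t=l+t\,dc_v$. The invertibility of (10) says that $W_b+\operatorname{im}A_t=\mathbb W_b$ and that

$$\Pi:A_t^{-1}W_b\to V_b$$

is an isomorphism, for every $t\in[0,1]$. At $t=0$ it is the identity. By (2), transport of orientations from $\det A_1$ to $\det l$ is therefore induced by $\Pi$. We also oriented $T_1$ by $\Pi$. So (3), with $L=W_b$, shows that the usual orientation of $\widetilde{\mathcal M}$ is its orientation as the zero set of $g|_{T_1}$.

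By part (a) of the Lemma, $I_m(T_1,g)=SW_m(F,\eta)$. Together with (11) and Step 3, this proves the formula when $|\eta|\le1-\varepsilon$.

### Step 5. Perturbations of any size

Let $\eta_0$ and $\eta_1$ be regular perturbations in the same chamber. Rescale the metric of $\mathbb W$ so that both have norm at most $1/2$. This changes neither the moduli spaces nor the hypotheses on $F$. For the new metric, choose $R$ and an approximation of class at most $1/2$ satisfying (7). Steps 1–4 identify $SW_m(F,\eta_0)$ and $SW_m(F,\eta_1)$ with the same class.

Thus $SW_m(F,\eta)$ depends only on the chamber. By (A4), we may replace any regular $\eta$ by one with $|\eta|\le1-\varepsilon$ in the original metric. This completes the proof under (7), and hence the proof of the theorem of [BK]. ∎

## 5. Removing assumption (7)

We now let $c$ be any map satisfying the assumptions of Section 2, and let $\varepsilon<1$ be arbitrary. Assumption (7) was used only to obtain (9). We recover that estimate near $Z$ by enlarging the bundle that cuts out the cobordism.

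Again take $|\eta|\le1-\varepsilon$ and $\phi=p\eta$. For all $t\in[0,1]$ and $|v|\le R$, define

$$G(t,v)=\Big[\rho\big(pF(v)+(1-t)Qc(v)\big)-p\eta\Big]+Q\big(lv+tc(v)-t\eta\big)\ \in W\oplus W^\perp.$$

By (8), $G$ extends $g$ and has the same zero set $Z$. Step 2 did not use (7), so $Z$ is compact and lies in $T$.

Each $dc_v$ is a compact operator. Indeed, on the unit ball it is the uniform limit, as $h\to0$, of the compact maps $u\mapsto(c(v+hu)-c(v))/h$. It also depends continuously on $v$ in operator norm. Hence

$$\{dc_v(u):(t,v)\in Z,\ |u|\le1\}$$

is relatively compact. Choose an invariant finite-rank subbundle $\widehat W\supset W$ within distance $1/(2K)$ of every point of this set. Let $\widehat Q$ project onto $\widehat W^\perp$, and put $\widehat V=l^{-1}(\widehat W)$. Define

$$\Omega=\{v\notin\mathbb V_{\mathbb R}:\ |v|<R,\ \|\widehat Q\,dc_v\|<1/K\},$$

$$\widehat T=\{(t,v)\in[0,1]\times\Omega:\ \widehat Q(lv+tc(v)-t\eta)=0\}.$$

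The set $\Omega$ is open and invariant, $Z\subset\widehat T$, and $G$ maps $\widehat T$ into $\widehat W$. The matrix (10), formed for $\widehat W$, is invertible on $[0,1]\times\Omega$. Also $G(1,v)=F(v)-\eta$. So Steps 1 and 4 and part (b) of the Lemma, applied to $\widehat V$ and $\widehat W$, give

$$SW_m(F,\eta)=I_m(\widehat T_1,G)=I_m(\widehat T_0,G).$$

At the other end, $\widehat T_0=\Omega\cap\widehat V$. Write $\widehat W=W\oplus P$ orthogonally. The $P$-component of $G(0,\cdot)$ is the linear surjection $Ql:\widehat V\to P$, whose kernel is $V$. On $V$ we have $pF+Qc=F$, so the $W$-component restricts to $f-\phi$.

Now $\tau_{\widehat W}=\tau_W\smile\tau_P$, and $(Ql)^*\tau_P$ is the Thom class of the normal bundle of $V$ in $\widehat V$. Capping first with this class, as in part (a) of the Lemma, gives

$$I_m(\widehat T_0,G)=I_m(\Omega\cap V,\ f-\phi).$$

The orientations agree, because $l:\widehat V/V\to\widehat W/W$ is the isomorphism that identifies the two descriptions (2) of $\det l$. The set $\Omega\cap V$ contains the slice of $Z$ at $t=0$, which is $f^{-1}(\phi(B))$ by Step 3. Part (c) of the Lemma therefore identifies the last expression with the right side of (1).

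Finally, Step 5, now using any approximation of class $1/2$, removes the restriction on $|\eta|$. This proves the Theorem. ∎
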